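\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathscr A}
\newcommand{\AW}{\mathcal{AW}}
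\newcommand{\AWs}{\mathcal{AW}^{\mathrm s}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Curves of Stochastic Processes in Continuous Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We represent every curve of finite variation of filtered processes on one probability space, without loss of length. Time may be discrete or continuous, the metric on paths is general, and the exponent is any $p\in[1,\infty]$. For the strict adapted Wasserstein distance one filtration suffices. For the relaxed distance the filtration must in general move, and the speed of the curve is the speed of the filtration plus the $L^p$-speed of the particles. The Benamou--Brenier formula is exact in the first case and holds up to the optimal factor $2$ in the second. For the strict distance we also prove a superposition principle for an adapted continuity equation, which gives each absolutely continuous curve of Hilbert space valued processes a unique minimal velocity field when $1<p<\infty$.
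\end{abstract}

\section{Introduction}

This paper extends the representation theorem of Acciaio, Kr\v sek, Pammer and Rodrigues \cite{AKPR} from finitely many time steps to continuous time and to all exponents, and adds its Eulerian counterpart.

An absolutely continuous curve in the Wasserstein space over $\R^n$ has two further descriptions. It is the flow of marginals of a random absolutely continuous path, and it solves a continuity equation \cite[Chapter 8]{AGS}. Lisini \cite{Lis07,Lis16} obtained the first description on general metric spaces for $1<p<\infty$, and the case $p=\infty$ is covered by Stepanov and Trevisan \cite{ST}. For $p=1$ the paths must be allowed to jump, and the corresponding theorem is due to Abedi, Li and Schultz \cite{ALS}. Pinzi and Savar\'e \cite{PS} established both descriptions for laws of random measures. They name further iterations of the Wasserstein space, with possible applications to filtered processes, as a direction for future work.

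For filtered processes, the natural metric is the adapted Wasserstein distance \cite{BBP}. Two discrete-time processes can be realized on one filtered space so that this distance becomes an $L^p$-distance \cite{BPS}. The main theorem of \cite{AKPR} does the same, infinitesimally, for a whole absolutely continuous curve of finite $p$-energy. It assumes finitely many time steps, a cost that is additive over these steps, and $1<p<\infty$. In continuous time there are two distances to consider. The \emph{strict} distance $\AWs_p$ uses bicausal couplings \cite{Las,CL}. The \emph{relaxed} distance $\AW_p$ of Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite{BBPSZ} allows information to arrive $\eps$ too early or too late, at the price $\eps$. It is the relaxed distance that metrizes the adapted weak topology. We know of no earlier representation theorem for curves under either distance.

Our first result, Theorem~\ref{thm:main}, treats both distances, every $p\in[1,\infty]$ and every curve $(\X^u)_{u\in[0,1]}$ of finite variation. It provides one probability space with filtrations $\F^u$ and processes $Y^u$ such that $(\F^u,Y^u)$ is equivalent to $\X^u$ and no length is lost. If $p>1$ and the curve is absolutely continuous, then so is every path $u\mapsto Y^u(\omega)$, and
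\[
|\X'|(u)=|\F'|(u)+\big\||Y'|(u)\big\|_{L^p}\quad\text{for a.e. }u .
\]
Here $|\F'|$ is the speed at which the filtration is shifted in time. For $\AWs_p$ the filtration does not depend on $u$, and the theorem of \cite{AKPR} is a special case. For $\AW_p$ a fixed filtration is impossible in general, even for Lipschitz curves.

Like \cite{Lis07,AKPR}, we begin by gluing optimal couplings along a partition. The limit in \cite{AKPR} is taken in the adapted weak topology, which is too coarse for the strict distance in continuous time. We instead keep countably many of the original probability spaces as fixed marginals. Causality constraints are then closed, as in \cite{Las}, and the delays of the couplings accumulate to a function of $u$ from which the filtrations are built.

Our second result, Theorem~\ref{thm:BB}, concerns the Benamou--Brenier formula for processes with paths in a Banach space. The least action needed to join two processes with a fixed filtration equals $\AWs_p$. With moving filtrations it lies between $\AW_p$ and $2\AW_p$, and the factor $2$ cannot be lowered. In particular, real continuous processes with the relaxed distance over the supremum norm do not form a length space.

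Our third result is Eulerian. We formulate a continuity equation whose test functions are smooth versions of the adapted functions of Hoover and Keisler \cite{HK}. Every solution with integrable velocity is carried by characteristics on one filtered space (Theorem~\ref{thm:sup}). This characterizes $\AWs_p$-absolutely continuous curves and identifies their velocity (Theorem~\ref{thm:CE}). These statements appear to be new in discrete time as well. The case of $\R^n$ with one intermediate $\sigma$-field corresponds to \cite[Theorem 1.2]{PS}. From there and from \cite{LSZ} we take the idea of applying a superposition principle one level at a time. We do not obtain an Eulerian description for the relaxed distance.

Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:rep} states the representation theorem. Section~\ref{sec:BB} treats the Benamou--Brenier formula, and Section~\ref{sec:CE} the continuity equation. The two longer proofs are in Sections~\ref{sec:proofmain} and~\ref{sec:proofsup}. Appendix~\ref{sec:app} contains the auxiliary results.

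\section{Preliminaries and notation}\label{sec:prelim}

Let $\varrho$ be a metric, possibly with infinite values, and let $f$ be a curve on $[0,1]$. We write $\Var_\varrho(f;[u,v])$ for the supremum of $\sum_i\varrho(f(u_{i-1}),f(u_i))$ over all partitions of $[u,v]$. If the variation is finite and $f$ is continuous or right-continuous, then so is $u\mapsto\Var_\varrho(f;[0,u])$. The curve is \emph{absolutely continuous} if $\varrho(f(u),f(v))\le\int_u^vm(r)\dd r$ for some $m\in L^1(0,1)$ and all $u\le v$. Its metric derivative $|f'|$ then exists a.e., it is the least such $m$, and $\Var_\varrho(f;[u,v])=\int_u^v|f'|$; see \cite[Section 1.1]{AGS}.

The path space is a complete separable metric space $(\cX,d_0)$. Transport is measured by a lower semicontinuous metric $d:\cX\times\cX\to[0,\infty]$ with $d\ge d_0$. Such a metric is automatically complete. Besides $d=d_0$, examples are the Cameron--Martin distance on continuous paths and the uniform distance on c\`adl\`ag paths. For $p\in[1,\infty]$ we write $\|\cdot\|_p$ for the $L^p$-norm and $d_p(X,Y)=\|d(X,Y)\|_p$.

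\subsection{Filtered processes}

Fix a horizon $T\in(0,\infty]$. Every probability space $(\Omega,\cF,\P)$ is the completion of a Borel probability space over a Polish space. A \emph{filtration} $\F=(\cF_t)_{t\in[0,T)}$ is right-continuous and contains the null sets. We let $\cF_t$ be trivial for $t<0$ and equal to $\cF$ for $t\ge T$. The \emph{regularization} of an increasing family $(\cH_t)_{t\in[0,T)}$ is the filtration whose value at $t$ is the intersection of the completions of $\cH_s$, $t<s<T$.

We also fix $\sigma$-fields $\cG_t$ of Borel subsets of $\cX$, which describe the past of a path at time $t$.

\begin{definition}
A \emph{filtered random variable} is a tuple $\X=(\Omega^\X,\cF^\X,\P^\X,\F^\X,X)$ with $X:\Omega^\X\to\cX$ measurable. It is a \emph{filtered process} if $X$ is adapted, that is, $X^{-1}(\cG_t)\subseteq\cF^\X_t$ for all $t$.
\end{definition}

A coupling of $\X$ and $\Y$ is a probability measure on $\Omega^\X\times\Omega^\Y$ with marginals $\P^\X$ and $\P^\Y$. We regard functions and $\sigma$-fields on a factor as defined on the product.

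\begin{definition}
Let $\eps\ge0$. A coupling $\pi$ is \emph{$\eps$-bicausal} if, for every $t$ and every bounded $\cF^\Y_t$-measurable $g$, the variable $\E^\pi[g\,|\,\cF^\X]$ is $\cF^\X_{t+\eps}$-measurable, and the same holds with $\X$ and $\Y$ exchanged. For $\eps=0$ we say \emph{bicausal}. We set
\begin{align*}
\AWs_p(\X,\Y)&=\inf\big\{\|d(X,Y)\|_{L^p(\pi)}:\pi\text{ bicausal}\big\},\\
\AW_p(\X,\Y)&=\inf\big\{\eps+\|d(X,Y)\|_{L^p(\pi)}:\eps\ge0,\ \pi\ \eps\text{-bicausal}\big\}.
\end{align*}
We call $\X$ and $\Y$ \emph{equivalent}, $\X\sim\Y$, if $X=Y$ a.s.\ under some bicausal coupling.
\end{definition}

The condition on $g$ is the usual conditional independence. It can also be written as
\begin{equation}\label{eq:causal}
\E^\pi\big[(f-\E[f\,|\,\cF^\X_{t+\eps}])\,g\big]=0\quad\text{for all bounded $\cF^\X$-measurable }f.
\end{equation}
We make no moment assumption, so the distances may be infinite.

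For $T=1$ and continuous or c\`adl\`ag paths, $\AW_p$ is the distance of \cite{BBPSZ}. For $\cX=\prod_{t=1}^T\cX_t$ with the $\ell^p$-product metric, and filtrations that change only at the times $1,\dots,T$, the strict distance $\AWs_p$ is the distance of \cite{BBP,AKPR}. In both settings every equivalence class has a representative over a Polish space \cite{BBP,BBPSZ}, so our convention on probability spaces costs nothing there.

The following facts are known in these two settings. We prove them in the appendix.

\begin{proposition}\label{prop:basic}
Let $p\in[1,\infty]$ and $D\in\{\AW_p,\AWs_p\}$.
\begin{enumerate}[(i)]
\item $D$ satisfies the triangle inequality, and the infimum defining it is attained when it is finite. In particular, $D(\X,\Y)=0$ if and only if $\X\sim\Y$.
\item Let $U$ and $U'$ be bounded variables on $\Omega^\X$ and $\Omega^\Y$ that agree a.s.\ under a bicausal coupling. Then $\E[U|\cF^\X_t]=\E[U'|\cF^\Y_t]$ a.s.\ for all $t$. In particular, a filtered random variable equivalent to a filtered process is a filtered process.
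\end{enumerate}
\end{proposition}

\section{Representation of curves of finite variation}\label{sec:rep}

We compare two filtrations on the same probability space by
\[
\delta(\F,\tilde\F)=\inf\big\{\eps\ge0:\cF_t\subseteq\tilde\cF_{t+\eps}\text{ and }\tilde\cF_t\subseteq\cF_{t+\eps}\text{ for all }t\big\}.
\]
This is the analogue of the interleaving distance of persistence theory \cite{Chazal}. By right-continuity, a finite infimum is attained.

\begin{definition}
A \emph{flow} is a family of filtered processes $\Y^u=(\Omega,\cF,\P,\F^u,Y^u)$, $u\in[0,1]$, on one probability space. It has a \emph{fixed filtration} if $\F^u$ does not depend on $u$. It \emph{represents} the curve $(\X^u)$ if $\Y^u\sim\X^u$ for every $u$. It is \emph{absolutely continuous} if $u\mapsto\F^u$ is absolutely continuous for $\delta$ and every path $u\mapsto Y^u(\omega)$ is absolutely continuous for $d$.
\end{definition}

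For an absolutely continuous flow we use the jointly measurable version $\limsup_n n\,d(Y^{u+1/n},Y^u)$ of $|Y'|(u)$. Passing from a flow to a curve is easy.

\begin{proposition}\label{prop:easy}
Every flow satisfies
\begin{equation}\label{eq:easy}
\AW_p(\Y^u,\Y^v)\le\delta(\F^u,\F^v)+d_p(Y^u,Y^v).
\end{equation}
If the filtration is fixed, this holds for $\AWs_p$ too. If the flow is absolutely continuous, the right-hand side is at most $\int_u^v\big(|\F'|(r)+\||Y'|(r)\|_p\big)\dd r$ for $u\le v$.
\end{proposition}

\begin{proof}
The coupling $(\mathrm{id},\mathrm{id})_\#\P$ is $\delta(\F^u,\F^v)$-bicausal. The last claim is Minkowski's integral inequality.
\end{proof}

The main theorem says that every curve of finite variation comes from a flow for which \eqref{eq:easy} loses no length. Its proof has three parts.
\begin{enumerate}[(i)]
\item We glue optimal couplings along finite subsets of a countable set $Q\subseteq[0,1]$ and take a limit on $\prod_{q\in Q}\Omega^{\X^q}$. The accumulated delays converge to a nondecreasing function $\theta$.
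\item At time $t$, the filtration $\F^u$ knows what each $\X^q$ knew at time $t-|\theta(u)-\theta(q)|$.
\item The regularity of the paths is read off from their variation over $Q$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$ and $D\in\{\AW_p,\AWs_p\}$, and let $(\X^u)_{u\in[0,1]}$ be a curve of filtered processes with finite $D$-variation. It is represented by a flow, with a fixed filtration if $D=\AWs_p$, that has the following properties.
\begin{enumerate}[(i)]
\item For all $u\le v$,
\begin{equation}\label{eq:var}
\Var_D(\X;[u,v])=\Var_\delta(\F;[u,v])+\Var_{d_p}(Y;[u,v]).
\end{equation}
\item Every path $u\mapsto Y^u(\omega)$ has finite $d$-variation, and is c\`adl\`ag if the curve is right-continuous. If $p=1$, the last term of \eqref{eq:var} equals $\E[\Var_d(Y;[u,v])]$.
\item If $p>1$ and the curve is continuous, then every path is continuous. If $p>1$ and the curve is absolutely continuous, then so is the flow, and
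\begin{equation}\label{eq:speed}
|\X'|(u)=|\F'|(u)+\big\||Y'|(u)\big\|_p\quad\text{for a.e. }u.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proofmain}.

\begin{remark}
For $D=\AWs_p$ and $1<p<\infty$, identity \eqref{eq:speed} reads $|\X'|^p=\E[|Y'|^p]$. If the curve has finite $p$-energy, then so has almost every path. In finite discrete time this is the representation theorem of \cite[Section 3]{AKPR}. Part (iii) fails for $p=1$, as the curve of laws $(1-u)\delta_0+u\delta_1$ shows \cite[Example 1.1]{ALS}.
\end{remark}

For the relaxed distance, the filtration has to be allowed to move.

\begin{example}\label{ex:move}
Let $T=1$ and $\cX=C([0,1])$ with the supremum norm. Let $\xi$ be a fair random sign, and let $X^u_t=\xi\,(t-u/2)_+$ carry its regularized natural filtration. This filtration is trivial before $u/2$ and equals $\sigma(\xi)$ from $u/2$ on. By \eqref{eq:easy}, $\AW_p(\X^u,\X^v)\le|u-v|$.

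Suppose that a flow with a fixed filtration represents this curve. Then $Y^u_t=\xi^u(t-u/2)_+$ for signs $\xi^u$. By Proposition~\ref{prop:basic}(ii), $\xi^u$ is $\cF_{u/2}$-measurable and $\E[\xi^u|\cF_t]=0$ for $t<u/2$. Hence $\E[\xi^u\xi^v]=0$ for $u\ne v$, and $u\mapsto Y^u$ is not even continuous in probability.
\end{example}

\section{A Benamou--Brenier-type result and its sharp constant}\label{sec:BB}

In this section and the next, $\cX$ is a separable Banach space, $d=d_0$ is the norm distance, and each $\cG_t$ is generated by a set of continuous linear functionals. Convex combinations of adapted processes are then adapted. The \emph{action} of an absolutely continuous flow is
\[
\int_0^1\Big(|\F'|(u)+\big\||Y'|(u)\big\|_p\Big)\dd u .
\]
Let $\mathcal L_p(\X^0,\X^1)$ be its infimum over all such flows with $\Y^0\sim\X^0$ and $\Y^1\sim\X^1$. For $p>1$, Theorem~\ref{thm:main} and Proposition~\ref{prop:easy} show that $\mathcal L_p$ is the length metric induced by $\AW_p$.

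\begin{theorem}\label{thm:BB}
Let $p\in[1,\infty]$.
\begin{enumerate}[(i)]
\item If $\AWs_p(\X^0,\X^1)$ is finite, it is the minimum of the action over flows with a fixed filtration that join $\X^0$ to $\X^1$.
\item $\AW_p\le\mathcal L_p\le2\AW_p$.
\item The factor $2$ is optimal. Let $T=1$ and $\cX=C([0,1])$, with $\cG_t$ generated by the evaluations up to time $t$. For every $\eta\in(0,1/2)$ there are two processes with regularized natural filtrations such that $\AW_p(\X^0,\X^1)\le1/2+\eta$, while every $\AW_p$-continuous curve joining them has length at least $1-2\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds in (i) and (ii) follow from Proposition~\ref{prop:easy}. For the upper bounds, let $\pi$ be an optimal $\eps$-bicausal coupling, with $\eps=0$ in case (i). On the product space, let $\F^{0,s}$ and $\F^{1,s}$ be the regularizations of
\[
\cF^{\X^0}_t\vee\cF^{\X^1}_{t-s}\qquad\text{and}\qquad\cF^{\X^0}_{t-s}\vee\cF^{\X^1}_t .
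\]
Both are $1$-Lipschitz in $s\in[0,\eps]$ for $\delta$, and they coincide at $s=0$. By Lemma~\ref{lem:ext}, $(\F^{i,\eps},X^i)\sim\X^i$. We first keep $X^0$ and move from $\F^{0,\eps}$ to $\F^{0,0}$. We then interpolate linearly from $X^0$ to $X^1$. Finally we keep $X^1$ and move from $\F^{1,0}$ to $\F^{1,\eps}$. The action is at most $2\eps+\|d(X^0,X^1)\|_{L^p(\pi)}$, and the filtration is fixed if $\eps=0$. This proves (i) and (ii).

For (iii), we use two variables that are very close but share no information. Put $R=8/\eta$, $\alpha=\eta/R$ and $\rho=\cos\alpha$. Let $U$ be uniform on $[0,2\pi)$, let $\xi$ be an independent fair sign, and set $A=\cos U$ and $B=\cos(U+\xi\alpha)$. Then
\[
|A-B|\le\alpha,\qquad\E[B|A]=\rho A,\qquad\E[A|B]=\rho B,\qquad\E|A|=2/\pi .
\]
Let $\psi_1(t)=(t-1/2)_+$ and $\psi_2=\psi_1^2$. Choose $C$ such that $|c_1|+|c_2|\le C\|c_0t+c_1\psi_1+c_2\psi_2\|_\infty$ for all real $c_0,c_1,c_2$, and put $M=4C/(1-\rho^2)$. On the law of $(A,B)$ define
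\[
X^0_t=RtA+MA\psi_1(t)+MB\psi_2(t),\qquad X^1_t=RtB+MA\psi_1(t)+MB\psi_2(t).
\]
On $[0,1/2)$ their filtrations are $\sigma(A)$ and $\sigma(B)$. From time $1/2$ on, both are $\sigma(A,B)$. So \eqref{eq:easy} gives $\AW_p(\X^0,\X^1)\le1/2+R\alpha=1/2+\eta$.

Suppose that a continuous curve of length less than $1-2\eta$ joins them, and represent it by Theorem~\ref{thm:main}. By \eqref{eq:var}, the function $\theta(u)=\Var_\delta(\F;[0,u])$ is continuous with $\theta(1)<1-2\eta$, and $\E\|Y^u-Y^v\|_\infty\le1$ for all $u,v$. Choose $m$ with $\theta(m)=\theta(1)/2$. With $s=\eta+\theta(1)/2<1/2$ we have
\[
\cH\coloneqq\cF^m_\eta\subseteq\cF^0_s\cap\cF^1_s .
\]
For $i=0,1$, the process $Y^i$ has the form of $X^i$, with coefficients $(A_i,B_i)$ in place of $(A,B)$. Proposition~\ref{prop:basic}(ii) gives $\E[B_0|\cF^0_s]=\rho A_0$ and $\E[A_1|\cF^1_s]=\rho B_1$. Hence $a_i=\E[A_i|\cH]$ and $b_i=\E[B_i|\cH]$ satisfy $b_0=\rho a_0$ and $a_1=\rho b_1$. Moreover $\|A_0-A_1\|_1+\|B_0-B_1\|_1\le C/M$. Therefore
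\[
\|a_0\|_1\le\rho\|b_1\|_1+\|A_0-A_1\|_1\le\rho^2\|a_0\|_1+C/M,
\]
that is, $\|a_0\|_1\le1/4$.

On the other hand, $Y^m_\eta$ is $\cH$-measurable and lies within $L^1$-distance $1$ of $Y^0_\eta=8A_0$. So $\|A_0-a_0\|_1\le2/8$. Together these bounds give $2/\pi=\|A_0\|_1\le1/2$, which is false.
\end{proof}

\section{The adapted continuity equation}\label{sec:CE}

Fix a countable $\Q$-linear subspace $\Lambda\subseteq\cX^*$ that separates points. Let $\sA$ be the smallest set of formal expressions that contains the rational constants and $\cos l$, $\sin l$ for $l\in\Lambda$, and that is closed under forming
\[
F+G,\qquad FG,\qquad(F|t)\quad\text{for }t\in\Q\cap[0,T).
\]
This set is countable. The \emph{value} $F(\X)$ is the random variable obtained by reading $l$ as $l(X)$ and $(\,\cdot\,|t)$ as $\E[\,\cdot\,|\cF^\X_t]$.

For $V\in L^1(\P^\X;\cX)$, let $DF(\X)[V]$ be the $L^1$-derivative at $h=0$ of the value of $F$ when $X$ is replaced by $X+hV$. By induction on $F$, this derivative exists, obeys the sum and product rules, and commutes with $(\,\cdot\,|t)$. The same induction gives constants $c_F>0$, with $c_{(F|t)}=c_F$, such that
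\begin{equation}\label{eq:bounds}
|F(\X)|\le c_F,\qquad\|F(\X)-F(\tilde\X)\|_1\le c_F\E\|X-\tilde X\|,\qquad\|DF(\X)[V]\|_1\le c_F\E\|V\|
\end{equation}
whenever $\X$ and $\tilde\X$ share their filtered space. We collect all values in the random element
\[
Z(\X)=(F(\X))_{F\in\sA}\in K\coloneqq\prod_{F\in\sA}[-c_F,c_F]
\]
of a compact metrizable space. It plays the role of the information process of \cite{BBP}.

Derivatives are represented by gradients. For $F,G\in\sA$ define a continuous map $\nabla_GF:K\to\cX^*$ by recursion on $F$. It vanishes for constant $F$, it is additive in $F$, and
\begin{gather*}
\nabla_G\cos l\,(z)=-z_Gz_{\sin l}\,l,\qquad\nabla_G\sin l\,(z)=z_Gz_{\cos l}\,l,\\
\nabla_G(F_1F_2)=\nabla_{GF_2}F_1+\nabla_{GF_1}F_2,\qquad\nabla_G(F|t)=\nabla_{(G|t)}F .
\end{gather*}
Conditional expectations are self-adjoint, so induction gives
\begin{equation}\label{eq:adj}
\E\big[G(\X)\,DF(\X)[V]\big]=\E\big\langle\nabla_GF(Z(\X)),V\big\rangle .
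\end{equation}
We write $\nabla F=\nabla_1F$. The next lemma is a version of the fact that adapted functions determine a process up to equivalence \cite{HK,BBP,BBPSZ}.

\begin{lemma}\label{lem:Z}
$\X\sim\Y$ if and only if $Z(\X)$ and $Z(\Y)$ have the same law. In that case $X=Y$ and $Z(\X)=Z(\Y)$ a.s.\ under some bicausal coupling.
\end{lemma}

\begin{proof}
If $X=Y$ under a bicausal coupling, then $Z(\X)=Z(\Y)$ by Proposition~\ref{prop:basic}(ii) and induction.

Conversely, if the laws agree, let $\pi$ be the conditionally independent coupling given $Z(\X)=Z(\Y)$. The map $\iota(x)=(\cos l(x),\sin l(x))_{l\in\Lambda}$ is injective, so $X=Y$ a.s. Let $t\in\Q\cap[0,T)$, and let $g$ be bounded and $\cF^\Y_t$-measurable. Put $Z_t(\Y)=((F|t)(\Y))_{F\in\sA}$ and $\varphi(Z_t(\Y))=\E[g|Z_t(\Y)]$. For every $F\in\sA$,
\[
\E\big[(g-\varphi(Z_t(\Y)))F(\Y)\big]=\E\big[(g-\varphi(Z_t(\Y)))(F|t)(\Y)\big]=0 .
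\]
The values $F(\Y)$ include all rational polynomials in $Z(\Y)$. Hence $\E[g|Z(\Y)]=\varphi(Z_t(\Y))$, and $\E^\pi[g|\cF^\X]=\varphi(Z_t(\X))$ is $\cF^\X_t$-measurable. Right-continuity extends this to real $t$, and by symmetry $\pi$ is bicausal.
\end{proof}

\begin{definition}
Let $(\X^u)$ be a curve of filtered processes, put $\mu_u=\Law(Z(\X^u))$, and let $b:[0,1]\times K\to\cX$ be Borel. The pair $(\X,b)$ solves the \emph{adapted continuity equation} if $u\mapsto\mu_u$ is weakly continuous, $\int_0^1\int\|b(u,z)\|\,\mu_u(\mathrm dz)\dd u<\infty$, and
\begin{equation}\label{eq:CE}
\E[F(\X^v)]-\E[F(\X^0)]=\int_0^v\int_K\langle\nabla F(z),b(u,z)\rangle\,\mu_u(\mathrm dz)\dd u
\end{equation}
for all $F\in\sA$ and $v\in[0,1]$. We write $\mu=\mathrm du\,\mu_u(\mathrm dz)$ and $\|b_u\|_p=\|b(u,\cdot)\|_{L^p(\mu_u;\cX)}$.
\end{definition}

Again one direction is easy.

\begin{proposition}\label{prop:chain}
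Consider a flow with a fixed filtration such that $Y^v=Y^0+\int_0^v\dot Y^u\dd u$, where $\dot Y$ is jointly measurable and $\int_0^1\E\|\dot Y^u\|\dd u<\infty$. Then $(\Y,b)$ solves the adapted continuity equation for a field $b$ with $b(u,Z(\Y^u))=\E[\dot Y^u|Z(\Y^u)]$ for a.e.\ $u$.
\end{proposition}

\begin{proof}
By \eqref{eq:bounds}, $u\mapsto Z(\Y^u)$ is continuous in probability. So $\mu_u$ is weakly continuous, and $Z(\Y^u)$ has a jointly measurable version, which we always use. We obtain $b$ by conditioning $\dot Y$ on $(u,Z(\Y^u))$ under $\mathrm du\otimes\P$.

The curve $u\mapsto Y^u-Y^0$ is a Bochner integral in $L^1(\P;\cX)$, so it has derivative $\dot Y^u$ in that space for a.e.\ $u$. By \eqref{eq:bounds}, $u\mapsto\E[F(\Y^u)]$ is absolutely continuous with derivative $\E[DF(\Y^u)[\dot Y^u]]$. Now apply \eqref{eq:adj}.
\end{proof}

The converse is the superposition principle. It is proved in Section~\ref{sec:proofsup}.

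\begin{theorem}\label{thm:sup}
If $(\X,b)$ solves the adapted continuity equation, then $(\X^u)$ is represented by a flow with a fixed filtration such that, almost surely,
\begin{equation}\label{eq:ode}
Y^v=Y^0+\int_0^vb(u,Z(\Y^u))\dd u,\qquad v\in[0,1].
\end{equation}
Consequently $\AWs_p(\X^u,\X^v)\le\int_u^v\|b_r\|_p\dd r$ for all $u\le v$ and $p\in[1,\infty]$.
\end{theorem}

Recall that $\cX$ has the Radon--Nikod\'ym property if and only if every absolutely continuous curve in $\cX$ is differentiable a.e., and is then the integral of its derivative. Reflexive spaces, such as $\R^n$ and $L^2([0,T];\R^n)$, have this property \cite{DU}.

\begin{theorem}\label{thm:CE}
Let $\cX$ have the Radon--Nikod\'ym property, and let $p\in(1,\infty]$. For a curve of filtered processes the following are equivalent.
\begin{enumerate}[(a)]
\item It is absolutely continuous for $\AWs_p$.
\item It is represented by an absolutely continuous flow with a fixed filtration and finite action.
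\item It solves the adapted continuity equation for some $b$ with $\int_0^1\|b_u\|_p\dd u<\infty$.
\end{enumerate}
In this case $|\X'|(u)\le\|b_u\|_p$ a.e.\ for every such $b$, and some $b$ attains equality a.e. For $p=1$, (b) and (c) remain equivalent.

If $1<p<\infty$ and $\cX$ is strictly convex, then the field attaining equality is $\mu$-a.e.\ unique. Every flow as in (b) that satisfies \eqref{eq:speed} solves \eqref{eq:ode} with this field. Moreover, for a.e.\ $u$,
\begin{equation}\label{eq:tangent}
\AWs_p\big(\X^{u+h},\,\X^u+h\,b(u,Z(\X^u))\big)=o(h),
\end{equation}
where the second argument is defined on the filtered space of $\X^u$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} and Proposition~\ref{prop:easy} give (a)$\Leftrightarrow$(b). For every $p\in[1,\infty]$, Theorem~\ref{thm:sup} gives (c)$\Rightarrow$(b), and it also gives $|\X'|(u)\le\|b_u\|_p$. Under (b), the paths have derivatives $\dot Y^u$ with $\|\dot Y^u\|=|Y'|(u)$. Proposition~\ref{prop:chain} and Jensen's inequality then give (c), with $\|b_u\|_p\le\||Y'|(u)\|_p$. If the flow satisfies \eqref{eq:speed}, we obtain $\|b_u\|_p=|\X'|(u)$.

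Now let $p<\infty$ and let $\cX$ be strictly convex, so that $L^p(\cdot\,;\cX)$ is strictly convex. The average of two minimal fields solves \eqref{eq:CE}, so its norm is at least $|\X'|(u)$. Hence the two fields agree.

For a flow satisfying \eqref{eq:speed}, the variables $\dot Y^u$ and $b(u,Z(\Y^u))$ have the same $L^p$-norm. Their average has conditional expectation $b(u,Z(\Y^u))$, so its norm is no smaller. Hence they agree, which is \eqref{eq:ode}. Finally, $Y^{u+h}-Y^u-h\dot Y^u=o(h)$ in $L^p(\P;\cX)$ for a.e.\ $u$. The coupling of Lemma~\ref{lem:Z} shows that $\Y^u+h\dot Y^u\sim\X^u+h\,b(u,Z(\X^u))$, and \eqref{eq:tangent} follows.
\end{proof}

The Radon--Nikod\'ym property is necessary for (a)$\Rightarrow$(c): by Theorem~\ref{thm:sup}, a deterministic curve satisfying (c) is a Bochner integral. It is not needed for the Eulerian Benamou--Brenier formula.

\begin{corollary}
Let $p\in[1,\infty]$ and $\AWs_p(\X^0,\X^1)<\infty$. Then $\AWs_p(\X^0,\X^1)$ is the minimum of $\int_0^1\|b_u\|_p\dd u$ over all solutions of the adapted continuity equation that join $\X^0$ to $\X^1$.
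\end{corollary}

\begin{proof}
Theorem~\ref{thm:sup} gives the lower bound. For attainment, apply Proposition~\ref{prop:chain} to the linear interpolation in the proof of Theorem~\ref{thm:BB}(i).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Write $\X^u=(\Omega^u,\cF^{\X^u},\P^u,\F^{\X^u},X^u)$ and $L(u)=\Var_D(\X;[0,u])$. Let $Q\subseteq[0,1]$ be a countable dense set that contains $0$, $1$ and all discontinuities of $L$. Choose finite sets $Q_n\uparrow Q$ containing $0$ and $1$. Put $\Omega=\prod_{q\in Q}\Omega^q$, with coordinates $\omega^q$.

\medskip\noindent\textbf{Step 1: The measure and the delay.}
For each pair of neighbours in $Q_n$, choose an optimal delay and coupling for $D$, using Proposition~\ref{prop:basic}. If $D=\AWs_p$, all delays are zero. Let $\theta_n(q)$ be the sum of the delays between $0$ and $q\in Q_n$. Let $\gamma_n$ be the measure on $\Omega$ that concatenates these couplings as in Lemma~\ref{lem:glue}, and under which the other coordinates are independent with laws $\P^q$. For $q<r$ in $Q_n$, Minkowski's inequality gives
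\[
\theta_n(r)-\theta_n(q)+\|d(X^q,X^r)\|_{L^p(\gamma_n)}\le L(r)-L(q).
\]
By Lemma~\ref{lem:compact} and a diagonal argument, we may assume that $\gamma_n\to\P$ weakly and $\theta_n\to\theta$ pointwise on $Q$. Put $\ell=L-\theta$, and let $Y^q=X^q(\omega^q)$. Under $\P$,
\begin{equation}\label{eq:ell}
d_p(Y^q,Y^r)\le\ell(r)-\ell(q),\qquad q<r\text{ in }Q.
\end{equation}
Both $\theta$ and $\ell$ are nondecreasing, and their sum is $L$. So they extend to nondecreasing functions on $[0,1]$ that have sum $L$ and are continuous outside $Q$.

\medskip\noindent\textbf{Step 2: The filtrations.}
For $u\in[0,1]$, let $\F^u$ be the regularization of
\[
\cH^u_t=\bigvee_{r\in Q}\cF^{\X^r}_{t-|\theta(u)-\theta(r)|}.
\]
The triangle inequality gives $\cH^u_t\subseteq\cH^v_{t+|\theta(u)-\theta(v)|}$. Hence
\begin{equation}\label{eq:theta}
\delta(\F^u,\F^v)\le|\theta(u)-\theta(v)|.
\end{equation}
In the strict case $\theta=0$, and the filtration is fixed.

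Fix $q\in Q$ and $0\le t<s<T$. Let $g=\prod_{r\in J}g_r$, where $J\subseteq Q$ is finite and $g_r$ is bounded and $\cF^{\X^r}_{t-|\theta(q)-\theta(r)|}$-measurable. For large $n$ we have $J\cup\{q\}\subseteq Q_n$ and
\[
t-|\theta(q)-\theta(r)|\le s-|\theta_n(q)-\theta_n(r)|,\qquad r\in J.
\]
For these $n$ and every bounded measurable $f$ on $\Omega^q$, Lemma~\ref{lem:glue} yields
\[
\E^{\gamma_n}\big[(f-\E[f|\cF^{\X^q}_s])\,g\big]=0 .
\]
By Lemma~\ref{lem:compact}, the same holds under $\P$. Letting $s\downarrow t$, we see that $\E[g|\omega^q]$ is $\cF^{\X^q}_t$-measurable. By the monotone class theorem, this holds for all bounded $\cH^q_t$-measurable $g$. Lemma~\ref{lem:ext} now gives $(\Omega,\cF,\P,\F^q,Y^q)\sim\X^q$.

\medskip\noindent\textbf{Step 3: The paths.}
For $q\in Q$, let $\Gamma(q)$ be the $d$-variation of $Y$ over $Q\cap[0,q]$. It is the increasing limit of the sums along $Q_n$. So \eqref{eq:ell} and monotone convergence give $\|\Gamma(r)-\Gamma(q)\|_p\le\ell(r)-\ell(q)$, and in particular $\Gamma(1)<\infty$ a.s. On this exceptional set, and on those below, we replace $Y$ by a constant and $\Gamma$ by $0$.

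For $u\notin Q$, define $Y^u$ and $\Gamma(u)$ as the limits along $Q\ni q\downarrow u$. They exist because $d$ is complete. By Fatou's lemma, for all $u\le v$,
\begin{equation}\label{eq:Gamma}
d(Y^u,Y^v)\le\Gamma(v)-\Gamma(u),\qquad\|\Gamma(v)-\Gamma(u)\|_p\le\ell(v)-\ell(u).
\end{equation}
Let $\Y^u=(\Omega,\cF,\P,\F^u,Y^u)$. Inequality \eqref{eq:easy} does not use adaptedness. Together with \eqref{eq:theta} and \eqref{eq:Gamma}, it gives for $u\notin Q$ and $q\in Q$
\[
D(\Y^u,\X^u)\le D(\Y^u,\Y^q)+D(\X^q,\X^u)\le2|L(u)-L(q)| .
\]
The right-hand side tends to $0$ as $q\to u$. Thus $\Y^u\sim\X^u$ for all $u$, and each $Y^u$ is adapted by Proposition~\ref{prop:basic}(ii).

\medskip\noindent\textbf{Step 4: Proof of (i) and (ii).}
By \eqref{eq:easy}, \eqref{eq:theta} and \eqref{eq:Gamma},
\[
L(v)-L(u)\le\Var_\delta(\F;[u,v])+\Var_{d_p}(Y;[u,v])\le\theta(v)-\theta(u)+\ell(v)-\ell(u).
\]
The outer terms are equal. This proves (i), and it shows that $\theta$ and $\ell$ are the variation functions of $\F$ and $Y$.

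Every path has finite variation by \eqref{eq:Gamma}. If the curve is right-continuous, then so is $\ell$, and hence $\Gamma(q+)=\Gamma(q)$ a.s.\ for all $q\in Q$, $q<1$. Outside $Q$, right-continuity holds by definition. So the paths are c\`adl\`ag outside one null set.

The variation of $Y$ over $[0,u]$ equals $\Gamma(u)$ if $u\in Q$. Otherwise it lies between $\Gamma(u-)$ and $\Gamma(u)$, which agree a.s. Thus $\Var_d(Y;[u,v])=\Gamma(v)-\Gamma(u)$ a.s. For $p=1$ we conclude that
\[
\ell(v)-\ell(u)=\Var_{d_1}(Y;[u,v])\le\E[\Var_d(Y;[u,v])]\le\ell(v)-\ell(u).
\]

\medskip\noindent\textbf{Step 5: Proof of (iii).}
Let $p>1$, and let the curve be continuous. Then $\ell$ is continuous. For neighbours $q<r$ in $Q_n$ and $u\in(q,r]$, put
\[
a_n(u)=\frac{\Gamma(r)-\Gamma(q)}{\ell(r)-\ell(q)} .
\]
If the denominator vanishes, then so does the numerator a.s., and we put $a_n(u)=0$. The sequence $(a_n)$ is a martingale on the finite measure space $((0,1]\times\Omega,\mathrm d\ell\otimes\P)$, and $\|a_n(u)\|_p\le1$ for every $u$. Since $p>1$, it converges a.e.\ and in $L^1$ to some $a$. It follows that, almost surely,
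\[
\Gamma(v)=\int_0^va(u)\dd\ell(u),
\]
first for all $v\in Q$ and then for all $v$. So the paths are continuous. Fatou's lemma gives $\|a(u)\|_p\le1$ for $\mathrm d\ell$-a.e.\ $u$.

If the curve is absolutely continuous, then so are $\theta$ and $\ell$. Hence the flow is absolutely continuous, $|\F'|=\theta'$, and $|Y'|\le a\ell'$. Therefore
\[
|\F'|(u)+\big\||Y'|(u)\big\|_p\le\theta'(u)+\ell'(u)=|\X'|(u)\quad\text{for a.e. }u.
\]
The reverse inequality is Proposition~\ref{prop:easy}.\qed

\section{Proof of Theorem~\ref{thm:sup}}\label{sec:proofsup}

We first construct the characteristics for finitely many times $t$, one conditional expectation after another, and then refine the set of times. Write
\[
Z^u=Z(\X^u),\qquad V^u=b(u,Z^u),\qquad W^u_F=DF(\X^u)[V^u].
\]
After changing $b$ for a null set of $u$, we may assume that every $V^u$ is integrable.

\medskip\noindent\textbf{Step 1: Velocities of the coordinates.}
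Fix $F\in\sA$. The signed measure $\E[W^u_F;Z^u\in\cdot\,]$ on $K$ is absolutely continuous with respect to $\mu_u$, and its total variation is at most $c_F\E\|V^u\|$. Every rational polynomial in $Z^u$ is a value $G(\X^u)$, so \eqref{eq:adj} shows that its moments are Borel in $u$. It is therefore a kernel. The Radon--Nikod\'ym theorem on $[0,1]\times K$ gives $\beta_F\in L^1(\mu)$ with
\[
\beta_F(u,Z^u)=\E[W^u_F|Z^u]\quad\text{for a.e. }u .
\]
In particular,
\begin{equation}\label{eq:seed}
\beta_{\cos l}(u,z)=-z_{\sin l}\,l(b(u,z)),\qquad\beta_{\sin l}(u,z)=z_{\cos l}\,l(b(u,z))\qquad\mu\text{-a.e.}
\end{equation}

\medskip\noindent\textbf{Step 2: A hierarchy of continuity equations.}
Fix $S=\{t_1<\dots<t_N\}\subseteq\Q\cap[0,T)$, and put $t_0=-1$ and $t_{N+1}=T$. Let $\sA_S$ consist of the expressions that use only times in $S$, and let $K_S=\prod_{F\in\sA_S}[-c_F,c_F]$. Define
\[
Z^u_k=\big(\E[F(\X^u)|\cF^{\X^u}_{t_k}]\big)_{F\in\sA_S}\in K_S,\qquad0\le k\le N+1 .
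\]
For $1\le k\le N$ let $\Pi_k(z)=(z_{(F|t_k)})_{F\in\sA_S}$. The tower property gives $Z^u_k=\Pi_k(Z^u_j)$ for $j\ge k$, and $Z^u_0$ is deterministic. So the $\sigma$-fields $\sigma(Z^u_k)$ increase with $k$, and $(Z^u_k)_k$ is both a Markov chain and a martingale.

Let $\kappa_k(u,y)=\Law(Z^u_{k+1}|Z^u_k=y)$, chosen jointly Borel in $(u,y)$; see \cite[Chapter 1]{Kal}. Conditioning $\beta$ under $\mu$, we obtain Borel maps $B_k$ such that
\[
B_k(u,Z^u_k)=\big(\E[W^u_F|Z^u_k]\big)_{F\in\sA_S}\quad\text{for a.e. }u .
\]

Let $0\le k\le N$, and let $P$ be a rational polynomial on $K_S$. Form $G\in\sA_S$ by substituting $(F|t_{k+1})$ for each variable $z_F$ in $P$, or $F$ itself if $k=N$. Then
\[
G(\X^u)=P(Z^u_{k+1}),\qquad W^u_G=\sum_F\partial_FP(Z^u_{k+1})\,\E[W^u_F|\cF^{\X^u}_{t_{k+1}}].
\]
Condition first on $Z^u_{k+1}$ and then on $Z^u_k$. For $\Law(Z^u_k)$-a.e.\ $y$, this gives
\begin{equation}\label{eq:hier}
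\int P\dd\kappa_k(u,y)=y_G,\qquad\int\sum_F\partial_FP\;B_{k+1}(u,\cdot)_F\dd\kappa_k(u,y)=B_k(u,y)_G .
\end{equation}
The first identity holds for every $u$, and the second for a.e.\ $u$.

\medskip\noindent\textbf{Step 3: Characteristics for the times in $S$.}
We construct random continuous curves $\zeta^0,\dots,\zeta^{N+1}$ in $K_S$ with two properties.
\begin{enumerate}[(a)]
\item $\zeta^k(u)$ has the law of $Z^u_k$ for each $u$. The coordinates of $\zeta^k$ are absolutely continuous, and $\dot\zeta^k(u)=B_k(u,\zeta^k(u))$ a.e.
\item For each $u$, the law of $\zeta^{k+1}(u)$ given the entire curves $\zeta^0,\dots,\zeta^k$ is $\kappa_k(u,\zeta^k(u))$.
\end{enumerate}
For $\zeta^0(u)=Z^u_0$, property (a) is exactly the adapted continuity equation, by \eqref{eq:adj}.

Suppose that $\zeta^0,\dots,\zeta^k$ are given. Encode them by a Borel injection as a random variable $w\in[0,1]$. Let $m_u$ be the measure on $[0,1]\times K_S$ whose first marginal is $\Law(w)$ and whose conditional law given $w$ is $\kappa_k(u,\zeta^k(u))$. Let $\psi$ be a polynomial in $w$, and let $P$ and $G$ be as in Step 2. By \eqref{eq:hier} and (a),
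\[
\int\psi P\dd m_v=\E[\psi(w)\zeta^k_G(v)]=\int\psi P\dd m_0+\int_0^v\!\int\psi\sum_F\partial_FP\;B_{k+1}(u,\cdot)_F\dd m_u\dd u .
\]
The second marginal of $m_u$ is $\Law(Z^u_{k+1})$, so each coordinate of $B_{k+1}$ is integrable for $\mathrm du\,m_u$. Polynomials are dense in $C^1$ on finite-dimensional cubes. Hence $(m_u)$ is a weakly continuous solution of the continuity equation in $\R\times\R^{\sA_S}$ with velocity $(0,B_{k+1})$.

Theorem~\ref{thm:AT} provides a random integral curve with marginals $m_u$. Its first coordinate is constant and has the law of $w$, so decoding it returns $\zeta^0,\dots,\zeta^k$ with the same joint law. Its remaining coordinates stay in the closed set $K_S$, and we call them $\zeta^{k+1}$. Then (a) and (b) hold, and the induction is complete.

Put $\zeta=\zeta^{N+1}$. By (b), the Markov chains $(\zeta^k(u))_k$ and $(Z^u_k)_k$ have the same law. Thus $\zeta^k=\Pi_k(\zeta)$ for $1\le k\le N$. Since $\kappa_k(u,y)$ has barycentre $y$, property (b) also gives $\E[\zeta(u)|\zeta^0,\dots,\zeta^k]=\zeta^k(u)$. Consequently
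\begin{equation}\label{eq:mart}
\E\big[(\zeta_F(u)-\zeta_{(F|t)}(u))\,h\big]=0
\end{equation}
for all $u\in[0,1]$, $t\in S$ and $F\in\sA_S$, and for every bounded measurable function $h$ of the curves $\zeta_{(G|s)}$ with $G\in\sA_S$, $s\in S$ and $s\le t$.

\medskip\noindent\textbf{Step 4: Refining the set of times.}
Take finite sets $S_n\uparrow\Q\cap[0,T)$. Complete the curve $\zeta$ of Step 3 by zero coordinates, and let $\P_n$ be its law on $\Omega=C([0,1];K)$. From now on $\zeta$ is the canonical curve. Under $\P_n$ and for $F\in\sA_{S_n}$ we have $\dot\zeta_F=\beta^n_F(u,\zeta)$. Here $\beta^n_F$ is the $\mu$-conditional expectation of $\beta_F$ given $u$ and the coordinates in $\sA_{S_n}$. Jensen's inequality gives, for all $M,\tau>0$,
\[
\E^{\P_n}\Big[\sup_{|u-v|\le\tau}|\zeta_F(u)-\zeta_F(v)|\Big]\le M\tau+\int(|\beta_F|-M)_+\dd\mu .
\]
So each coordinate is tight, and hence $(\P_n)$ is tight. Let $\P$ be a cluster point. Under $\P$, the variable $\zeta(u)$ has law $\mu_u$ for every $u$.

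Identity \eqref{eq:mart} passes to the limit when $h$ is continuous and depends on finitely many coordinate curves. Let $\cH_t$ be generated by the curves $\zeta_{(G|s)}$ with $G\in\sA$ and rational $s\le t$. The monotone class theorem gives
\begin{equation}\label{eq:mart2}
\E[\zeta_F(u)|\cH_t]=\zeta_{(F|t)}(u),\qquad t\in\Q\cap[0,T),\ F\in\sA,\ u\in[0,1].
\end{equation}

Next, let $\varphi$ be continuous on $[0,1]\times K$ and depend on finitely many coordinates. For large $n$,
\[
\E^{\P_n}\Big|\zeta_F(v)-\zeta_F(0)-\int_0^v\varphi(u,\zeta(u))\dd u\Big|\le\|\beta^n_F-\varphi\|_{L^1(\mu)}\le\|\beta_F-\varphi\|_{L^1(\mu)} .
\]
The integrand is bounded and continuous on $\Omega$, so the bound holds under $\P$ as well. Letting $\varphi\to\beta_F$ in $L^1(\mu)$, we find that $\P$-a.s.
\begin{equation}\label{eq:odez}
\zeta_F(v)=\zeta_F(0)+\int_0^v\beta_F(u,\zeta(u))\dd u,\qquad v\in[0,1],\ F\in\sA .
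\end{equation}

\medskip\noindent\textbf{Step 5: The flow.}
The continuous injection $\iota$ from the proof of Lemma~\ref{lem:Z} has a Borel image and a Borel inverse. The coordinates $(\zeta_{\cos l}(0),\zeta_{\sin l}(0))_{l\in\Lambda}$ have the law of $\iota(X^0)$, so they equal $\iota(Y^0)$ for a random variable $Y^0$. Define
\[
Y^v=Y^0+\int_0^vb(u,\zeta(u))\dd u .
\]
The integral exists a.s.\ because $b\in L^1(\mu;\cX)$. By \eqref{eq:seed} and \eqref{eq:odez}, both $\zeta_{\cos l}+i\zeta_{\sin l}$ and $e^{il(Y)}$ solve the linear equation $\dot y=i\,l(b(u,\zeta(u)))\,y$ with the same initial value. Hence they coincide.

Let $\F$ be the regularization of $(\cH_t)$, and let $\Y^u=(\Omega,\cF,\P,\F,Y^u)$. Fix $t\in\Q\cap[0,T)$, and apply \eqref{eq:mart2} at rational times $s\downarrow t$. The left-hand side converges in $L^1$ to $\E[\zeta_F(u)|\cF_t]$. The right-hand side converges in $L^1$ to $\zeta_{(F|t)}(u)$, because $\zeta(u)$ has the law of $Z^u$ and $\F^{\X^u}$ is right-continuous. Thus
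\[
\E[\zeta_F(u)|\cF_t]=\zeta_{(F|t)}(u).
\]
The coordinates of $\zeta(u)$ also respect constants, sums and products a.s., since those of $Z^u$ do. By induction on $F$ we obtain $Z(\Y^u)=\zeta(u)$ a.s. This gives \eqref{eq:ode}, and $\Y^u\sim\X^u$ by Lemma~\ref{lem:Z}. Each $Y^u$ is adapted by Proposition~\ref{prop:basic}(ii). The bound on $\AWs_p$ follows from Proposition~\ref{prop:easy}.\qed

\appendix
\section{Appendix}\label{sec:app}

\subsection{Couplings}

The first two lemmas are variants of known compactness and gluing arguments; compare \cite{Las,BBPSZ} and, for many marginals in discrete time, \cite[Lemma A.5]{AKP}.

\begin{lemma}\label{lem:compact}
Let $(\X^i)_{i\in I}$ be countably many filtered random variables. Every sequence of probability measures $\gamma_n$ on $\prod_i\Omega^{\X^i}$ with marginals $\P^{\X^i}$ has a weakly convergent subsequence. Its limit $\gamma$ has the same marginals. Along this subsequence,
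\[
\E^{\gamma_n}\Big[\prod_{i\in J}g_i\Big]\to\E^\gamma\Big[\prod_{i\in J}g_i\Big],\qquad\|d(X^i,X^j)\|_{L^p(\gamma)}\le\liminf_n\|d(X^i,X^j)\|_{L^p(\gamma_n)}
\]
for finite $J\subseteq I$, bounded measurable $g_i$ on $\Omega^{\X^i}$, and $p\in[1,\infty]$.
\end{lemma}

\begin{proof}
Tightness follows from that of the marginals. Approximate each $g_i$ in $L^1(\P^{\X^i})$ by continuous functions with the same bound. The resulting error is uniform in $n$, which proves the first claim. The laws of $(X^i,X^j)$ are tight and converge on product functions, so they converge weakly. Lower semicontinuity of $d$ gives the second claim for $p<\infty$, and letting $p\to\infty$ gives the remaining case.
\end{proof}

\begin{lemma}\label{lem:glue}
For $1\le j\le n$, let $\pi^j$ be an $\eps_j$-bicausal coupling of $\X^{j-1}$ and $\X^j$. Put $\theta_j=\eps_1+\dots+\eps_j$ and $\theta_0=0$. Let $\gamma$ be the law of the Markov chain $(\omega^0,\dots,\omega^n)$ whose consecutive pairs have the laws $\pi^j$. Fix $i$ and $t$, and let each $g_j$ be bounded and $\cF^{\X^j}_{t-|\theta_i-\theta_j|}$-measurable. Then $\E^\gamma[\prod_jg_j\,|\,\omega^i]$ is $\cF^{\X^i}_t$-measurable.
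\end{lemma}

\begin{proof}
Put $h_n=g_n$ and $h_j=g_j\E^\gamma[h_{j+1}|\omega^j]$ for $i\le j<n$. By backward induction and $\eps_{j+1}$-bicausality, $h_j$ is $\cF^{\X^j}_{t-(\theta_j-\theta_i)}$-measurable. By the Markov property, $h_i=\E^\gamma[\prod_{j\ge i}g_j|\omega^i]$. The same argument applies to the indices $j<i$, and the two sides are conditionally independent given $\omega^i$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $\omega^\X:(\Omega,\cF,\P)\to(\Omega^\X,\cF^\X,\P^\X)$ be Borel and measure preserving. Let $(\cH_t)_{t\in[0,T)}$ be an increasing family on $\Omega$ that contains the preimages of $\cF^\X_t$. Suppose that $\E[g|\omega^\X]$ is $\cF^\X_t$-measurable for every $t$ and every bounded $\cH_t$-measurable $g$. If $\F$ is the regularization of $(\cH_t)$, then $(\Omega,\cF,\P,\F,X(\omega^\X))\sim\X$.
\end{lemma}

\begin{proof}
Consider the coupling $(\omega^\X,\mathrm{id})_\#\P$. If $g$ is bounded and $\cF_t$-measurable, then $\E[g|\omega^\X]$ is $\cF^\X_s$-measurable for all $s>t$, and hence $\cF^\X_t$-measurable. The other half of bicausality holds because $\cF_t$ contains the preimage of $\cF^\X_t$.
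\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
(i) The triangle inequality follows from Lemma~\ref{lem:glue} with $n=2$. For attainment, take a minimizing sequence $(\eps_n,\pi_n)$. By Lemma~\ref{lem:compact} we may assume that $\eps_n\to\eps$ and $\pi_n\to\pi$. For $\eps'>\eps$, identity \eqref{eq:causal} with delay $\eps'$ holds under $\pi_n$ for large $n$, and therefore under $\pi$. By right-continuity and symmetry, $\pi$ is $\eps$-bicausal. It is optimal by lower semicontinuity.

(ii) Let $M=\E[U|\cF^\X_t]$ and $M'=\E[U'|\cF^\Y_t]$. By \eqref{eq:causal}, both $U-M$ and $U'-M'$ are orthogonal to $M$ and to $M'$. So their difference $M'-M$ is orthogonal to itself. The last claim follows by taking $U=\mathbf 1_A(X)$ and $U'=\mathbf 1_A(Y)$ for $A\in\cG_t$.
\end{proof}

\subsection{Superposition in $\R^\infty$}

We use the following result of Ambrosio and Trevisan. The space $\R^\infty$ carries the product topology.

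\begin{theorem}[{\cite[Theorem 7.1]{AT}}]\label{thm:AT}
Let $(m_u)_{u\in[0,1]}$ be a weakly continuous curve of probability measures on $\R^\infty$. Let $c:[0,1]\times\R^\infty\to\R^\infty$ be Borel with $\int_0^1\int|c_i|\dd m_u\dd u<\infty$ for every $i$. Suppose that
\[
\frac{\mathrm d}{\mathrm du}\int f\dd m_u=\int\sum_ic_i(u,\cdot)\,\partial_if\dd m_u
\]
in the sense of distributions, for every bounded $C^1$ function $f$ of finitely many coordinates with bounded gradient. Then there is a probability measure on $C([0,1];\R^\infty)$ with marginals $m_u$ that is concentrated on curves $\gamma$ with absolutely continuous coordinates and $\dot\gamma(u)=c(u,\gamma(u))$ a.e.
\end{theorem}

\end{document}
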